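# Optimal Dynamical Casimir Emission from Optically Modulated Cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cavity whose refractive index varies in time emits photon pairs from the vacuum. Here we determine the strongest emission that a given index contrast can produce when the modulation is arbitrary in space, time and polarization. Upper limits on the gain, the squeezing and the photon flux per mode are derived for any number of modes and without the rotating-wave approximation. A uniform birefringence rotating at a constant rate reaches all three exactly. At small contrast its gain is twice that of a sinusoidal modulation and $\pi/2$ times that of the square wave, which is the optimum for a single mode. Rotating birefringence is also shown to be exactly optimal in gain and threshold for planar structures with arbitrary dispersion, absorption and leakage. An implementation with a two-colour Kerr pump is discussed.

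## Introduction

A rapid change of the optical length of a cavity turns vacuum fluctuations into real photons. This dynamical Casimir effect (DCE) [1,2] has been observed in superconducting circuits [3], and a spatial analogue has been realized in an optical fibre [4]. At optical frequencies the main obstacle is the small index change that can be imposed within one optical cycle.

Faccio and Carusotto [5] proposed to drive a near-infrared cavity with a train of pulses through the Kerr effect. They obtained the photon flux and the oscillation threshold of one mode in the rotating-wave approximation. Later work has treated pair creation in photonic time crystals [6,7] and in dispersive, lossy media [8], and has used resonances and nonlocality to widen the amplified band [9,10].

How the available contrast is best used is known for a single mode. The frequency should jump between its extreme values [11,12], which improves the gain over a sinusoid by $4/\pi$ at small contrast. Related bang-bang protocols enhance the DCE in qubit-cavity systems [13]. Anisotropic modulations have been studied for other purposes. They can direct the emitted pairs [14], and a spinning nonspherical particle radiates Casimir photons [15]. Closest to our scheme is the optical Archimedes' screw of Galiffi, Huidobro and Pendry [16], a travelling rotating anisotropy which is exactly solvable and amplifies one circular polarization. Its mechanical counterpart is the instability of a rotating anisotropic trap [17]. To our knowledge, the optimum over all modulations of a multimode cavity has not been determined.

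In this paper we solve that problem. We bound the emission of every modulation of given contrast and show that a rotating birefringence attains the bound, thereby exceeding the single-mode optimum. We then find the best gain of a resonance of arbitrary shape, and a limit on the flux summed over modes. Finally, we drop the mode expansion and obtain the optimal gain and threshold directly from Maxwell's equations. All results are analytical.

## The physical system

We consider a nonmagnetic cavity with a static permittivity $\bar\epsilon(\mathbf r)$, modulated according to

$$
\epsilon^{-1}(\mathbf r,t)=\frac{1+v(\mathbf r,t)}{\bar\epsilon(\mathbf r)},\qquad \|v(\mathbf r,t)\|\le\eta<1. \tag{1}
$$

Here $\|\cdot\|$ is the operator norm. The real symmetric tensor $v$ vanishes for $t<0$ and outside a region $M$. It is otherwise arbitrary, and need not be periodic or continuous. We call the modulation isotropic if $v$ is a multiple of the identity. A material whose principal indices can lie anywhere between $n_-$ and $n_+$ is described exactly by (1), with

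$$
\frac1{\bar\epsilon}=\frac12\left(\frac1{n_+^2}+\frac1{n_-^2}\right),\qquad \eta=\frac{n_+^2-n_-^2}{n_+^2+n_-^2}.
$$

For a small contrast around an index $n_0$, one has $\eta\simeq(n_+-n_-)/n_0$.

The modulation that will prove optimal acts on the two components transverse to the cavity axis $z$:

$$
v=\eta R(\Omega t),\qquad R(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}. \tag{2}
$$

The principal indices stay fixed at $n_\pm$, while the axes rotate at angular velocity $\Omega/2$. With $\mathbf u(\phi)=(\cos\phi,\sin\phi)$, one has $R(\theta)\mathbf u(\phi)=\mathbf u(\theta-\phi)$.

Such a modulation can be induced optically, as was also suggested for the screw of [16]. Two pumps of equal amplitude, opposite circular polarization and frequencies $\omega_1,\omega_2$ form an optical centrifuge [18],

$$
\mathbf E_p\propto\mathbf u(-\omega_1t)+\mathbf u(\omega_2t)=2\cos\frac{(\omega_1+\omega_2)t}{2}\;\mathbf u(\Omega t/2),
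$$

with $\Omega=\omega_2-\omega_1$. The electronic Kerr response of an isotropic medium is $\delta\epsilon\propto|\mathbf E_p|^2+2\mathbf E_p\mathbf E_p^T$. Averaging over the carrier, as in [5], gives $\delta\epsilon\propto2+R(\Omega t)$. If the index rises by $\delta n$ along the pump polarization, it rises by $\delta n/3$ across it. After absorbing the static part into $\bar\epsilon$, we obtain (2), up to a phase, with

$$
\eta\simeq\frac{2\,\delta n}{3n_0}. \tag{3}
$$

## The theoretical model

We retain any number $d$ of modes of the static cavity, with frequencies $\omega_j\le\omega_c$. Some restriction on frequency is necessary, because the gain at fixed contrast grows in proportion to it. The displacement field is $\mathbf D=\sum_j\sqrt{\hbar\omega_j\epsilon_0\bar\epsilon}\;\mathbf e_j(\mathbf r)\,q_j$, where the profiles $\mathbf e_j$ are real and orthonormal, and the annihilation operators are $a_j=(q_j+ip_j)/\sqrt2$. With $W=\mathrm{diag}(\omega_j)$, the electromagnetic energy reads

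$$
H=\frac\hbar2\left[q^TWq+p^TWp+q^TW^{1/2}V(t)W^{1/2}q\right],\qquad V_{jk}=\int_M\mathbf e_j\cdot v\,\mathbf e_k\,d^3r. \tag{4}
$$

Orthonormality and (1) imply $\|V\|\le\eta$. For $d=1$, eq. (4) is the Hamiltonian of [5] before its nonresonant terms are discarded. We keep all of them.

The equations of motion are

$$
\dot q=Wp,\qquad \dot p=-Wq-W^{1/2}VW^{1/2}q, \tag{5}
$$

or $\dot\zeta=L(t)\zeta$ for $\zeta=(q,p)$. Their propagator $S(t,t')$ is symplectic. Its singular values come in pairs $e^{\pm r_k}$, where the $r_k\ge0$ are the squeezing parameters. The matrix $\Pi=SS^T$ has eigenvalues $e^{\pm2r_k}$ and obeys $J^T\Pi J=\Pi^{-1}$, with $J$ the symplectic unit. We define the gain as $\Gamma=\limsup_{t\to\infty}t^{-1}\ln\|S(t,0)\|^2$.

Losses are described by the zero-temperature Lindblad term used in [5], with the same rate $\gamma$ for each mode. The covariance matrix $\sigma_{mn}=\langle\zeta_m\zeta_n+\zeta_n\zeta_m\rangle$ then obeys $\dot\sigma=L\sigma+\sigma L^T-\gamma(\sigma-1)$. For a cavity initially in the vacuum $\sigma=1$, the solution is

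$$
\sigma(t)=\gamma\int_0^\infty e^{-\gamma s}\,\Pi(t,t-s)\,ds. \tag{6}
$$

Without losses it is $\sigma(t)=\Pi(t,0)$.

Each normalized superposition of cavity modes corresponds to a unit vector $w$ in phase space. It contains

$$
N_w=\tfrac14\,w^T(\sigma+J^T\sigma J)\,w-\tfrac12 \tag{7}
$$

photons and emits the flux $\Phi_w=\gamma N_w$. The results will be expressed through

$$
\Gamma_*=\eta\omega_c,\qquad Q=\omega_c/\gamma,\qquad \xi=\Gamma_*/\gamma=\eta Q.
$$

## Analytical predictions

Our first result is that every modulation of the form (1) obeys

$$
r_k(t,t-s)\le\Gamma_*s/2,\qquad \Gamma\le\Gamma_*. \tag{8}
$$

No mode of a lossless cavity can therefore hold more than $\sinh^2(\Gamma_*t/2)$ photons. A lossy cavity cannot oscillate if $\xi<1$, and the flux from any of its modes then satisfies, at all times,

$$
\Phi_w\le\Phi_*=\frac\gamma2\,\frac{\xi^2}{1-\xi^2}. \tag{9}
$$

Indeed, for any real solution of (5),

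$$
\left|\frac{d|\zeta|^2}{dt}\right|=2\left|p^TW^{1/2}VW^{1/2}q\right|\le2\eta\omega_c|p||q|\le\Gamma_*|\zeta|^2,
$$

which integrates to (8). The eigenvalues of $\frac14(\Pi+\Pi^{-1})-\frac12$ are $\sinh^2r_k$, so (7) gives the lossless bound. With (6) it gives $N_w\le\gamma\int_0^\infty e^{-\gamma s}\sinh^2(\Gamma_*s/2)\,ds$, which is (9).

These limits are reached exactly, for every $\eta<1$. Take the two polarizations of a longitudinal mode of frequency $\omega_c$ in a uniformly filled planar cavity, and apply (2) with

$$
\Omega=2\omega_c\sqrt{1-\eta^2/4}. \tag{10}
$$

A uniform modulation does not couple this doublet to other modes, and $V=\eta R(\Omega t)$. For the classical amplitude $X=q_1+iq_2$, eq. (5) becomes

$$
\ddot X+\omega_c^2X+\eta\omega_c^2e^{i\Omega t}X^*=0.
$$

Let $\kappa=(\Gamma_*+i\Omega)/2$. By (10), $\kappa=\omega_ce^{i\alpha}$ with $\alpha$ real, so that $\kappa^2+\omega_c^2=\kappa(\kappa+\kappa^*)=\eta\omega_c^2e^{i\alpha}$. Hence

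$$
X(t)=e^{\kappa t+i(\pi-\alpha)/2}
$$

is an exact solution. It has $|p|=|\dot X|/\omega_c=|q|$, and so $\zeta(t)=\sqrt2\,e^{\Gamma_*t/2}w(t)$ with $w(t)$ a unit vector.

It follows that $S(t,t-s)\,w(t-s)=e^{\Gamma_*s/2}w(t)$ for $0\le s\le t$, which saturates (8). Since no vector can be stretched more, $w(t)$ is an eigenvector of $\Pi(t,t-s)$ with eigenvalue $e^{\Gamma_*s}$, for all these $s$ at once. Equations (6) and (7) then give $N_{w(t)}=\sinh^2(\Gamma_*t/2)$ without losses, and $\Phi_{w(t)}\to\Phi_*$ at long times for $\xi<1$. The lowest possible oscillation threshold is thus exactly $\eta Q=1$.

We next determine how closely a resonance of arbitrary three-dimensional shape can approach this limit. From here to the end of the section, all $d$ modes have the same frequency $\omega_c$. For a complex unit vector $b$, let $\boldsymbol\psi=\sum_jb_j\mathbf e_j$, and let $\ell(\mathbf r)=|\boldsymbol\psi\cdot\boldsymbol\psi|/|\boldsymbol\psi|^2$ be its local degree of linear polarization. The largest gain over all modulations is $\Gamma_*[F+O(\eta)]$, with

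$$
F=\max_b\frac2\pi\int_M|\boldsymbol\psi|^2\,\mathsf E(\ell)\,d^3r,\qquad \mathsf E(\ell)=\int_0^{\pi/2}\sqrt{1-\ell^2\cos^2\vartheta}\;d\vartheta. \tag{11}
$$

If only isotropic modulations are allowed, $F$ is replaced by

$$
F_{\rm iso}=\max_b\frac2\pi\int_M|\boldsymbol\psi|^2\,\ell\,d^3r\le\frac2\pi. \tag{12}
$$

To derive this, we write $q+ip=b(t)e^{-i\omega_ct}$, so that

$$
\dot b=A(t)b\equiv-\frac{i\omega_c}2V\left(b+e^{2i\omega_ct}b^*\right). \tag{13}
$$

We regard $A$ as a real $2d\times2d$ matrix, with $\|A\|\le\Gamma_*$. The first term is its antisymmetric part and the second is its symmetric part $A_s$. Forming $\boldsymbol\psi$ from $b/|b|$ and defining real fields by $\mathbf q+i\mathbf p=\boldsymbol\psi e^{-i\omega_ct}$, we have

$$
\frac d{dt}\ln|b|^2=-2\omega_c\int_M\mathbf p\cdot v\,\mathbf q\,d^3r. \tag{14}
$$

At fixed $b$, the phase $\vartheta$ of $\boldsymbol\psi\cdot\boldsymbol\psi\,e^{-2i\omega_ct}$ sweeps an angle $\pi$ in each quarter period $h=\pi/(2\omega_c)$, and

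$$
2|\mathbf p||\mathbf q|=|\boldsymbol\psi|^2\sqrt{1-\ell^2\cos^2\vartheta},\qquad 2\,\mathbf p\cdot\mathbf q=|\boldsymbol\psi|^2\ell\sin\vartheta.
$$

The integrand of (14) is bounded in modulus by $\eta|\mathbf p||\mathbf q|$, and by $\eta|\mathbf p\cdot\mathbf q|$ in the isotropic case. At fixed $b$, the average of (14) over a time $h$ is therefore at most $\Gamma_*F$ or $\Gamma_*F_{\rm iso}$, respectively.

The right-hand side of (14) is a quadratic form of norm at most $\Gamma_*$ in the vector $b/|b|$, which moves at speed at most $\Gamma_*$. Freezing this vector at the midpoint $t_0$ of each interval causes an error of at most $2\Gamma_*^2|t-t_0|$, whose average is $\Gamma_*^2h/2$. Thus

$$
\Gamma\le\Gamma_*\left(F+\pi\eta/4\right), \tag{15}
$$

and likewise with $F_{\rm iso}$.

Conversely, fix a maximizing $b$. Let $\hat{\mathbf q},\hat{\mathbf p}$ be the directions of its fields, and $\mathbf m_\pm$ the unit vectors along $\hat{\mathbf q}\pm\hat{\mathbf p}$, taken as zero where undefined. We choose

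$$
v=-\eta\left(\mathbf m_+\mathbf m_+^T-\mathbf m_-\mathbf m_-^T\right),
$$

for which $v\hat{\mathbf q}=-\eta\hat{\mathbf p}$. In the isotropic case we choose $v=-\eta\,\mathrm{sgn}(\mathbf p\cdot\mathbf q)$. These choices saturate the pointwise bounds.

A time shift by $h$ maps $(\mathbf q,\mathbf p)$ to $(\mathbf p,-\mathbf q)$ and reverses the sign of $v$. The mean of $V$ therefore vanishes, and the mean $\bar A$ of $A$ over its period $2h$ is symmetric. By (14), the largest eigenvalue of $\bar A$ is at least $\Gamma_*F/2$. The propagator over one period is $1+2h\bar A+O(\eta^2)$, and a perturbation of order $\eta^2$ moves the eigenvalues of a symmetric matrix by $O(\eta^2)$. This gives $\Gamma\ge\Gamma_*[F-O(\eta)]$, and likewise with $F_{\rm iso}$, which completes the derivation.

The factor $2\mathsf E(\ell)/\pi$ decreases from 1 for circular polarization to $2/\pi$ for linear polarization. A nondegenerate mode has $\ell=1$ everywhere, and (11) then reproduces the square-wave result of [11,12]. Equations (12) and (15) show that neither degeneracy nor spatial patterning lets an isotropic modulation do better at leading order. Physically, the modulation does no work at instants when the field or its time derivative vanishes. A circularly polarized field has no such instants.

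For a fully modulated cavity at small $\eta$, the three protocols compare as follows. The fluxes in the first two rows follow from the resonant formula of [5], which in our notation is $\Phi=\frac\gamma2\Gamma^2/(\gamma^2-\Gamma^2)$.

| Modulation | $\Gamma/\Gamma_*$ | $\eta Q$ at threshold | Flux per mode for $\xi\ll1$ |
|---|---|---|---|
| Sinusoid | $1/2$ | $2$ | $\Phi_*/4$ |
| Square wave | $2/\pi$ | $\pi/2$ | $4\Phi_*/\pi^2$ |
| Rotating birefringence | $1$ | $1$ | $\Phi_*$ |

An isotropic modulation excites both polarizations of a doublet, whereas (2) amplifies only one. One may therefore ask whether another modulation could give a larger flux summed over modes. For $\eta\le1/4$ and $\xi<1$, every modulation obeys

$$
\Phi_{\rm tot}\le\frac d2\,(1+3\eta)^2\,e^{\pi/(2Q)}\,\Phi_*. \tag{16}
$$

For $d=2$, rotating birefringence is thus also optimal in total flux, within a factor $1+O(1/Q)$ that is uniform up to threshold.

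To prove (16), we introduce $\rho(S)=\frac12\|\ln SS^T\|_F=(2\sum_kr_k^2)^{1/2}$, where $\|\cdot\|_F$ is the Frobenius norm. The distance $\|\ln(B^{-1/2}CB^{-1/2})\|_F$ between positive matrices $B$ and $C$ is a metric invariant under congruence [19]. Its triangle inequality gives $\rho(S_1S_2)\le\rho(S_1)+\rho(S_2)$.

Let $S$ be the propagator of (13) over any interval of length $h$. It has the same singular values as that of (5). Since $(e^{2r}-1)^2+(1-e^{-2r})^2\ge8r^2$,

$$
\rho(S)\le\tfrac12\|S^TS-1\|_F=\left\|\int S^TA_sS\,dt\right\|_F\le\left\|\int A_s\,dt\right\|_F+\int\|S^TA_sS-A_s\|_F\,dt. \tag{17}
$$

Inside the integrals, $S$ is the propagator from the start of the interval to time $t$.

The functions $\cos2\omega_ct$ and $\sin2\omega_ct$ are orthogonal on the interval, each with squared norm $h/2$. Because $V_{jk}$ is real, Bessel's inequality gives $|\int V_{jk}e^{2i\omega_ct}dt|^2\le\frac h2\int V_{jk}^2\,dt$. Moreover, $\sum_{jk}V_{jk}^2\le d\eta^2$, and the real map $b\mapsto Cb^*$ has Frobenius norm $\sqrt2\|C\|_F$. The first term on the right of (17) is therefore at most $\Gamma_*h\sqrt d/2$.

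For the second term we use $\|A_s\|_F\le\Gamma_*\sqrt{d/2}$. After an elapsed time $\tau$, we have $\|S\|\le e^{\Gamma_*\tau/2}$ by (8), and hence $\|S-1\|\le2(e^{\Gamma_*\tau/2}-1)$ by (13). The integrand is at most

$$
\|A_s\|_F\,\|S-1\|\,(1+\|S\|)\le2\|A_s\|_F\left(e^{\Gamma_*\tau}-1\right).
$$

Convexity bounds its integral by $\Gamma_*h\sqrt{d/2}\,(e^{\pi\eta/2}-1)$. For $\eta\le1/4$ one has $\sqrt2(e^{\pi\eta/2}-1)\le3\eta$, and so $\rho(S)\le(1+3\eta)\Gamma_*h\sqrt d/2$.

An arbitrary duration $s$ is covered by at most $1+s/h$ such intervals, the last being completed with $V=0$. Subadditivity gives

$$
\sum_kr_k^2\le\frac d2(1+3\eta)^2\,\frac{\Gamma_*^2(s+h)^2}{4}.
$$

Since $r_k\le\Gamma_*s/2$ and $(\sinh r)/r$ increases with $r$,

$$
\sum_k\sinh^2r_k\le\frac d2(1+3\eta)^2\left(1+\frac hs\right)^2\sinh^2\frac{\Gamma_*s}2.
$$

By (6), $\Phi_{\rm tot}$ is the integral of the left-hand side against $\gamma^2e^{-\gamma s}$. Now $(1+h/s)^2$ decreases with $s$, while $s^{-2}\sinh^2(\Gamma_*s/2)$ increases. Under the probability density $\frac12\gamma^3s^2e^{-\gamma s}$, Chebyshev's integral inequality bounds the mean of their product by the product of their means. The mean of the first factor is $1+\gamma h+\gamma^2h^2/2\le e^{\pi/(2Q)}$, which proves (16).

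We end this section with an estimate for the parameters of [5]: $n_0=1.5$, $\omega_c=2\pi\times0.15$ PHz and $\gamma=6\times10^{11}\,\mathrm s^{-1}$. Here $Q\simeq1570$, and the factor $(1+3\eta)^2e^{\pi/(2Q)}$ in (16) is below 1.005. The flux of order $10^{10}\,\mathrm s^{-1}$ predicted in [5] for $\delta n=0.003$ corresponds to $\Gamma\approx0.2\gamma$. The limit (8) for that contrast is $3.1\gamma$.

A centrifuge with $\Omega\simeq2\omega_c$ requires only the fundamental and the second harmonic of the same laser. Suppose that both travel along the cavity axis, and neglect dispersion and penetration into the mirrors. The modulation is then $\eta R(\Omega t-2k_cz)$, with $k_c$ the wavenumber of the mode. Averaging it with the standing-wave weight $2\sin^2k_cz$ gives $V=-\frac\eta2R(\Omega t)$. The doublet therefore follows the exact solution above with half the contrast (3), so that $\xi=Q\,\delta n/(3n_0)$. The flux is about $10^{12}\,\mathrm s^{-1}$ at $\delta n=0.0025$, and threshold is reached at $\delta n\simeq0.0029$.

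Most of this numerical improvement comes from axial pumping, which avoids the Gaussian transit-time suppression of the transverse geometry of [5]. At equal geometry and peak intensity, the factor $2/3$ in (3) reduces the advantage in gain to $4/3$ over a sinusoid and $\pi/3$ over an ideal square wave. The full factors in the table require a modulation that makes the entire index range available as birefringence.

## Full-wave calculations

The previous section assumed a finite set of modes and Markovian losses. We now show that uniform rotating birefringence is optimal in gain and threshold without either assumption.

Consider light at normal incidence on any passive stack of isotropic layers with complex permittivity $\epsilon(z,\omega)$, for example a cavity with Bragg mirrors. Its outgoing Green function solves

$$
-\partial_z^2G-\frac{\omega^2}{c^2}\epsilon(z,\omega)\,G=\frac{\omega^2}{c^2}\delta(z-z')
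$$

and obeys reciprocity, $G(z,z')=G(z',z)$. In a bounded region $M$, the modulation adds the polarization

$$
\mathbf P=\epsilon_0\,f*(\delta\chi\,\mathbf X),\qquad \mathbf X=f*\mathbf E,\qquad \|\delta\chi(z,t)\|\le\Delta.
$$

Here $\delta\chi$ is an arbitrary real symmetric transverse tensor, and $*$ denotes convolution in time. The real causal filter $f$ describes the dispersion of the modulated response, in the factorized form of Miller's rule. Maxwell's equations become

$$
\mathbf X=\mathbf X_0+\mathcal G*(\delta\chi\,\mathbf X), \tag{18}
$$

where $\mathcal G(\omega)$ is the operator on $L^2(M)$ with kernel $f(\omega)^2G(z,z';\omega)$. The term $\mathbf X_0$ is the filtered field without modulation. Since (18) is linear, it holds equally for a classical seed and for vacuum fluctuations.

We assume that $\mathcal G$ is analytic in the upper half-plane, continuous up to the real axis, and vanishing at infinity. Physically, all resonances are damped and the modulated response dies out in the ultraviolet. For $\lambda\ge0$, we define

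$$
g(\lambda)=\max_{\omega\in\mathbb R}\|\mathcal G(\omega+i\lambda)\|,
$$

which is continuous and tends to zero at large $\lambda$. The lowest threshold over all modulations is then

$$
\Delta_{\rm thr}=1/g(0). \tag{19}
$$

For $\Delta\ge\Delta_{\rm thr}$, the highest amplitude growth rate is the largest root $\lambda_{\max}$ of

$$
\Delta\,g(\lambda)=1. \tag{20}
$$

Both are attained by $\delta\chi=\Delta R(2\omega_0t)$, uniform over $M$, where $\omega_0$ is a frequency at which the maximum defining $g$ is reached.

The upper bound is the small-gain argument of control theory [20]. In the norm $\|\mathbf X\|_\lambda^2=\int dt\,e^{-2\lambda t}\int_M|\mathbf X|^2dz$, Parseval's theorem bounds the convolution with $\mathcal G$ by $g(\lambda)$. Multiplication by $\delta\chi$ is bounded by $\Delta$. If $\Delta g(\lambda)<1$, iteration of (18) converges to its causal solution, and

$$
\|\mathbf X\|_\lambda\le\frac{\|\mathbf X_0\|_\lambda}{1-\Delta g(\lambda)}.
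$$

Taking $\lambda=0$ shows that every modulation is stable below (19). Taking $\lambda>\lambda_{\max}$ excludes any growth rate above $\lambda_{\max}$.

For the converse, let $\Delta g(\lambda)=1$, and evaluate $\mathcal G$ at the maximizing point $\tilde\omega=\omega_0+i\lambda$. We need a nonzero function $\psi$ with

$$
\mathcal G\psi^*=g\psi. \tag{21}
$$

This is the leading vector of the Takagi factorization [21], and it can be constructed directly. The kernel of $\mathcal G$ is continuous, so $\mathcal G$ is compact and $\mathcal G\mathcal G^\dagger\varphi=g^2\varphi$ for some $\varphi\ne0$. By reciprocity, the antilinear map $\mathcal C\varphi=\mathcal G\varphi^*$ satisfies $\mathcal C^2=\mathcal G\mathcal G^\dagger$. Then $\psi=\mathcal C\varphi+g\varphi$ solves (21). If this combination vanishes, $\psi=i\varphi$ does.

Writing $\psi=|\psi|e^{i\beta(z)}$, we form the circularly polarized field

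$$
\mathbf X=\mathrm{Re}\left[\psi\,e^{-i\tilde\omega t}(\hat{\mathbf x}+i\hat{\mathbf y})\right]=e^{\lambda t}|\psi|\,\mathbf u(\omega_0t-\beta).
$$

The rotating birefringence conjugates its spatial phase:

$$
R(2\omega_0t)\,\mathbf X=e^{\lambda t}|\psi|\,\mathbf u(\omega_0t+\beta)=\mathrm{Re}\left[\psi^*e^{-i\tilde\omega t}(\hat{\mathbf x}+i\hat{\mathbf y})\right].
$$

By (21), $\mathcal G*(\delta\chi\,\mathbf X)=\Delta g\,\mathbf X=\mathbf X$. The field is thus an exact source-free solution of (18), growing at rate $\lambda$. For $\lambda=0$ it is a self-sustained oscillation. This proves (19) and (20).

The optimal modulation needs no spatial structure, however complicated the stack. The oscillating field also contains no harmonics, so none of its energy is converted to higher cavity resonances.

As a check, consider one longitudinal resonance of the ideal cavity, with $f=1$, $\epsilon=(n_+^2+n_-^2)/2$ and $\Delta=\eta\epsilon$. Then $\Delta\mathcal G=\eta\tilde\omega^2/(\omega_E^2-\tilde\omega^2)$, with $\omega_E^2=(1-\eta^2)\omega_c^2$. The condition $\Delta|\mathcal G|=1$ reads

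$$
4\omega_E^2\lambda^2=\eta^2|\tilde\omega|^4-\left(|\tilde\omega|^2-\omega_E^2\right)^2.
$$

The right-hand side is largest at $|\tilde\omega|=\omega_c$, where $2\lambda=\eta\omega_c$. This reproduces both the gain (8) and the frequency (10).

## Conclusions

We have found the largest gain, squeezing and photon flux per mode that the DCE can yield at a given index contrast. A rotating birefringence attains them exactly, and it maximizes the total flux of a doublet up to corrections of order $1/Q$. The square-wave optimum turns out to be the limit for linearly polarized fields, and circular polarization exceeds its gain by $\pi/2$. In planar structures at normal incidence, the same modulation gives the lowest threshold and the highest gain for arbitrary dispersion and loss.

These limits concern a prescribed modulation of the permittivity. They do not optimize the pump energy, and they do not describe saturation above threshold. Since the proofs make no reference to the Kerr mechanism, they also apply to microwave resonators with modulated capacitances, where each element of $V$ can be driven separately.
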